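\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\bary}{bary}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Martingale Brenier Theorems in Several Dimensions]{Brenier Theorems for Martingale and Supermartingale Couplings in Several Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the real line, optimal transport singles out martingale and supermartingale couplings that are unique and carried by two graphs. Is there a counterpart in $\R^d$? In every dimension, we show that for a generic reward of class $C^{1,\alpha}$, $\alpha<1$, and for an explicit one, the optimal (super)martingale coupling is unique and carried by $d+1$ graphs. This holds simultaneously for all absolutely continuous initial laws and all terminal laws. In the plane, we find a real-analytic reward whose optimal martingale coupling is unique for all such marginals with finite third moment; its kernels charge at most the vertices and the orthocenter of a triangle. We also prove, for absolutely continuous marginals in the plane, the uniqueness of the distance-minimizing martingale conjectured by Ghoussoub, Kim and Lim. In dimension five and higher, no smooth function of the distance gives uniqueness for all terminal laws.
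\end{abstract}
\maketitle

\section{Introduction}

Consider probability measures $\mu,\nu$ on $\R^d$ with finite first moments. We write $\Pi(\mu,\nu)$ for their couplings, $(X,Y)$ for the coordinates on $\R^d\times\R^d$, and $P=\mu\otimes\kappa$ for a disintegration. Given a closed convex cone $\Lambda\subseteq\R^d$, let
\[
 \cS(\mu,\nu)=\{P\in\Pi(\mu,\nu):\ X-E^P[Y|X]\in\Lambda\ \ P\text{-a.s.}\}.
\]
The cone $\Lambda=\R^d_+$ gives the supermartingale couplings, and $\Lambda=\{0\}$ gives the set $\cM(\mu,\nu)$ of martingale couplings. Whenever we optimize over one of these sets, it is assumed to be nonempty. For a reward function $f$, the transport problem is
\begin{equation}\label{eq:problem}
 \sup_{P\in\cS(\mu,\nu)}P(f),\qquad P(f):=\int f\,dP.
\end{equation}

Without the constraint, Brenier's theorem \cite{Br} provides one reward that selects a unique coupling, carried by a graph, whenever $\mu$ is absolutely continuous. For $d=1$, the martingale analogue is the Left-Curtain coupling of Beiglb\"ock and Juillet \cite{BJ} (see also \cite{HT}), and Nutz and Stebegg \cite{NS} found the supermartingale analogues. These couplings are unique optimizers, and they are carried by two graphs if $\mu$ has no atoms. For $d\ge2$, to our knowledge, no reward was known whose optimal martingale coupling is unique for all absolutely continuous marginals. Moreover, De March \cite{DM} showed that the expected bound of $d+1$ graphs fails for large classes of smooth rewards. The purpose of this paper is to establish Brenier theorems in several dimensions nonetheless.

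\subsection{Synopsis}

The first result holds in every dimension and for every cone. Let $C^\infty_b$ be the space of smooth functions whose derivatives of all orders $\geq 0$ are bounded. For $0\le\alpha<1$, let $B^{1,\alpha}$ be the closure of $C_b^\infty(\R^{2d})$ in the $C^{1,\alpha}$-norm (the $C^1$-norm if $\alpha=0$).

\begin{theorem}\label{th:generic}
Let $d\ge1$ and $0\le\alpha<1$. There is a dense $G_\delta$ set of rewards $f\in B^{1,\alpha}$ with the following property. For every cone $\Lambda$, every absolutely continuous $\mu$ and every $\nu$, problem \eqref{eq:problem} has a unique solution $P=\mu\otimes\kappa$, and $\supp\kappa(x)$ is the vertex set of a simplex for $\mu$-a.e.\ $x$. In particular, $P$ is carried by $d+1$ graphs.
\end{theorem}

The set of rewards does not depend on the marginals. It contains $g+cf_*$ for all $g\in C^\infty_b$ and $c>0$, where $f_*$ is the explicit series \eqref{eq:explicit}. The range of exponents cannot be extended to $C^2$: for an open and dense set of $C^2$ rewards, optimal kernels with $d+2$ points occur (Proposition~\ref{pr:C2}).

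Such kernels are not determined by their support and barycenter, so the usual proof of uniqueness breaks down for smooth rewards. In the plane, uniqueness can hold for other reasons. Consider
\begin{equation}\label{eq:ortho}
 f(x,y)=\langle S(x)y,y\rangle,\qquad
 S(x)=\begin{pmatrix}\sqrt{1+|x|^2}+x_1&x_2\\ x_2&\sqrt{1+|x|^2}-x_1\end{pmatrix}.
\end{equation}
The map $S$ is a bijection from $\R^2$ onto the positive definite matrices of determinant one.

\begin{theorem}\label{th:ortho}
Let $d=2$, let $\mu$ be absolutely continuous and let $\nu$ have a finite third moment. The reward \eqref{eq:ortho} has a unique maximizer $P=\mu\otimes\kappa$ in $\cM(\mu,\nu)$. For $\mu$-a.e.\ $x$, the support of $\kappa(x)$ is either affinely independent, or it consists of the vertices of a triangle and one interior point. That point is the orthocenter of the triangle for the inner product $\langle S(x)\,\cdot,\cdot\rangle$.
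\end{theorem}

We turn to Monge's cost $|x-y|$. On the line, the minimizing martingale coupling is unique if $\mu$ has no atoms \cite{BJ}; see also \cite{HK}. Ghoussoub, Kim and Lim \cite[Conjecture~2]{GKL} conjectured that in $\R^d$, for absolutely continuous $\mu$ with $\mu\wedge\nu=0$, the kernels sit on simplices and the minimizer is therefore unique. The simplex assertion is false \cite{DM,LimV}. In the plane, we prove uniqueness without it.

\begin{theorem}\label{th:distance}
Let $d=2$, let $\mu$ be absolutely continuous and let $\nu$ give no mass to Lipschitz curves; for instance, let $\nu$ be absolutely continuous. Then $E^P|X-Y|$ has a unique minimizer in $\cM(\mu,\nu)$.
\end{theorem}

In high dimension, the uniqueness assertion of the conjecture is false, and no other smooth function of the distance repairs it.

\begin{theorem}\label{th:five}
Let $d\ge5$ and $\phi\in C^2((0,\infty))$. There are $\mu,\nu$ with disjoint compact supports, $\mu$ absolutely continuous, such that $E^P[\phi(|X-Y|)]$ has infinitely many minimizers in $\cM(\mu,\nu)$.
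\end{theorem}

Let us state what is left open. The measure $\nu$ in Theorem~\ref{th:five} charges a hypersurface. We do not know whether the distance-minimizer is unique for absolutely continuous $\nu$ when $d\ge3$, or for arbitrary $\nu$ when $2\le d\le4$. Nor do we know whether a smooth reward with the uniqueness property of Theorem~\ref{th:ortho} exists for $d\ge3$.

\subsection{Methodology and Literature}

For $d\ge2$, uniqueness for the distance was known when $\nu$ has countable support \cite{GKL} and when both marginals are radially symmetric \cite{LimR}. De March \cite{DM} constructs particular marginals with a unique optimizer. There are general uniqueness theorems for two different problems: Ghoussoub, Kim and Palmer \cite{GKP} optimize over the smaller class of stopped Brownian motions, and the stretched Brownian motion of \cite{BBHK} optimizes a functional that is nonlinear in $\kappa$. For \emph{fixed} marginals, generic uniqueness in classical transport follows from convex analysis, as in the work of Ma\~n\'e and Levin; see \cite[Appendix~A]{MR}. Uniqueness for all marginals at once is a different matter, studied in the unconstrained case by McCann and Rifford \cite{MR}.

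The main obstacle to Theorem~\ref{th:generic} is that dual optimizers need not exist, and the state space may split into uncountably many irreducible components \cite{GKL,DMT}. The structure theorem of \cite{DM} assumes that $\mu$ is absolutely continuous on each of them. We use neither dual optimizers nor components. From an almost optimal dual sequence, we extract one line on which a monotonicity inequality holds on a set of positive length. The Jacobian estimate in this step is related to the one of Caravenna and Daneri \cite{CD} for the faces of a convex function. If the reward oscillates at small scales, the inequality prevents any splitting of the optimal kernels.

In the plane, we start from the decomposition of \cite{GKL} and a first-order condition of the type found in \cite{GKL,DM}. We then show that in an affinely dependent kernel, enough of the destinations determine their origin. For Theorem~\ref{th:ortho}, an orthocenter receives mass from a single point. For Theorem~\ref{th:distance}, all destinations of $x$ but one have $x$ as their farthest origin. Combining graphs over $x$ and over $y$ to prove uniqueness is an idea from classical transport \cite{GM,AKM}.

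Section~\ref{se:prelim} collects three tools. Section~\ref{se:line} proves the monotonicity principle on a line, and Section~\ref{se:osc} deduces Theorem~\ref{th:generic}. Section~\ref{se:plane} prepares the planar results, which are proved in Sections~\ref{se:ortho} and~\ref{se:distance}. The counterexamples are in Section~\ref{se:counter}.

\section{Preliminaries}\label{se:prelim}

We write $|A|$ for the Lebesgue measure of a set $A$, and $\Lambda^*$ for the dual cone $\{h: h\cdot k\ge0\text{ for all }k\in\Lambda\}$. A coupling $P$ belongs to $\cS(\mu,\nu)$ if and only if $P[h(X)\cdot(X-Y)]\ge0$ for all bounded continuous $h:\R^d\to\Lambda^*$. Hence $\cS(\mu,\nu)$ is weakly compact. By uniform integrability, optimizers exist in Theorems~\ref{th:generic}--\ref{th:distance}. We use the duality of \cite{BHP} in the following form.

\begin{lemma}\label{le:dual}
Let $f$ be bounded and continuous, let $P=\mu\otimes\kappa$ solve \eqref{eq:problem}, and set $m(x)=\bary\kappa(x)$. There are continuous $\varphi_n,\psi_n:\R^d\to\R$ and $h_n:\R^d\to\Lambda^*$ such that, with $A^n_x(y):=\varphi_n(x)+h_n(x)\cdot(y-x)$,
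\begin{gather*}
 G_n(x,y):=A_x^n(y)+\psi_n(y)-f(x,y)\ge0\quad\text{for all }x,y,\\
 \eps_n(x):=\int G_n(x,y)\,\kappa(x,dy)+h_n(x)\cdot(x-m(x))\to0\quad\mu\text{-a.e.}
\end{gather*}
\end{lemma}

\begin{proof}
The minimax theorem on the compact convex set $\Pi(\mu,\nu)$ gives
\[
 P(f)=\inf_h\ \sup_{Q\in\Pi(\mu,\nu)}Q[f+h(X)\cdot(X-Y)],
\]
where $h:\R^d\to\Lambda^*$ is bounded and continuous. Kantorovich duality \cite[Theorem~5.10]{Vi} then yields $h_n$ and continuous $\varphi_n,\psi_n$ of linear growth with $G_n\ge0$ and $\mu(\varphi_n)+\nu(\psi_n)\to P(f)$. Both terms in $\eps_n$ are nonnegative, and $\mu(\eps_n)=\mu(\varphi_n)+\nu(\psi_n)-P(f)$. Pass to a subsequence.
\end{proof}

The next lemma is the theorem on multivalued points of monotone operators \cite{Za,AA}, applied to the pairs $(x,p+Cx)$.

\begin{lemma}\label{le:monotone}
Let $Z\subseteq\R^k\times\R^k$ and $C\in\R$ satisfy $(p-p')\cdot(x-x')\ge-C|x-x'|^2$ for all $(x,p),(x',p')\in Z$. The set of those $x$ which occur in $Z$ with two different values of $p$ is covered by countably many Lipschitz hypersurfaces. If $k=1$, it is countable.
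\end{lemma}

\begin{lemma}\label{le:half}
Let $\Sigma$ be a finite signed measure on $\R^d\times\R^d$ with zero second marginal, and let $G$ be a universally measurable set on which $Y$ is injective. Then $|\Sigma|(G)\le|\Sigma|(G^c)$.
\end{lemma}

\begin{proof}
After removing a $|\Sigma|$-nullset, $G$ is Borel. The images of $\Sigma|_G$ and $-\Sigma|_{G^c}$ under $Y$ agree. The first has total variation $|\Sigma|(G)$ by injectivity, and the second has total variation at most $|\Sigma|(G^c)$.
\end{proof}

\section{A Monotonicity Principle on a Line}\label{se:line}

Let $P=\mu\otimes\kappa\in\cS(\mu,\nu)$. A \emph{splitting} of $\kappa$ is a pair of stochastic kernels with $\kappa=(\kappa^1+\kappa^2)/2$ and $x-\bary\kappa^i(x)\in\Lambda$, both $\mu$-a.e. The measures $\mu\otimes\kappa^i$ need not have second marginal $\nu$.

\begin{proposition}\label{pr:line}
Let $f$ be bounded and continuous, let $\mu$ be absolutely continuous, and let $\mu\otimes\kappa$ solve \eqref{eq:problem}. Let $(\kappa^1,\kappa^2)$ be a splitting, and let $E$ be a Borel set with $\mu(E)>0$ on which $\kappa(x)$ is not a Dirac mass. Then there are a nonconstant affine map $\ell:\R\to\R^d$, a compact set $T\subseteq[0,1]$ with $|T|>0$ and $\ell(T)\subseteq E$, and a bounded function $\eta:T\to\R$ with the following properties. The measures $\kappa^i_t:=\kappa^i(\ell(t))$ are weakly continuous in $t\in T$, and
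\begin{equation}\label{eq:line}
 (\eta(t)-\eta(s))(t-s)\le\int[f(\ell(t),y)-f(\ell(s),y)]\,(\kappa^i_t-\kappa^j_s)(dy)
\end{equation}
for all $s,t\in T$ and $i,j\in\{1,2\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: Localization.} Let $m(x)=\bary\kappa(x)$. Countably many half-spaces separate the points of $\R^d$. After shrinking $E$ and rotating, we thus have a half-space $H=\{y_1>c\}$ with $0<\kappa(x,H)<1$ on $E$. The vector
\[
 v(x)=\int_H(y-m(x))\,\kappa(x,dy)
\]
has a positive first coordinate. Moreover, $m(x)\pm v(x)$ is the barycenter of the probability measure
\begin{equation}\label{eq:tilt}
 \big(1\pm(\1_H-\kappa(x,H))\big)\kappa(x)\le2\kappa(x).
\end{equation}
Choose a compact $K\subseteq E$ with $\mu(K)>0$ and small diameter, on which $v$ is bounded and $v_1$ is bounded away from zero. After a dilation and translation of $\R^d$, we may assume that $v_1\ge1$ and $1/4\le x_1\le3/4$ on $K$. For $x\in K$, the segment $[x-v(x),x+v(x)]$ then meets both hyperplanes $\{y_1=0\}$ and $\{y_1=1\}$.

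We apply Lemma~\ref{le:dual} and shrink $K$ by the theorems of Lusin and Egorov. Then the splitting conditions hold everywhere on $K$, the $\kappa^i$ are weakly continuous on $K$, and $\eps_n\to0$ uniformly on $K$. We may assume $\eps_n\le1$ on $K$. As $\mu$ is absolutely continuous, $|K|>0$. Below, all constants are independent of $n$.

\smallskip
\emph{Step 2: An approximate inequality.} Let $x,x'\in K$ and set $k=x-\bary\kappa^i(x)$ and $k'=x'-\bary\kappa^j(x')$. Since $G_n\ge0$ and $\kappa^i,\kappa^j\le2\kappa$,
\[
 \int[G_n(x',y)-G_n(x,y)]\,(\kappa^i(x)-\kappa^j(x'))(dy)\ge-2\eps_n(x)-2\eps_n(x').
\]
The function $\psi_n$ cancels in the integrand, and the affine terms contribute
\[
 -(h_n(x)-h_n(x'))\cdot(x-x')+(h_n(x)-h_n(x'))\cdot(k-k').
\]
As $k,k'\in\Lambda$, the last product is at most $h_n(x)\cdot k+h_n(x')\cdot k'\le2\eps_n(x)+2\eps_n(x')$. Therefore
\begin{multline}\label{eq:approx}
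 (h_n(x)-h_n(x'))\cdot(x-x')\\
 \le\int[f(x,y)-f(x',y)]\,(\kappa^i(x)-\kappa^j(x'))(dy)+8\sup_K\eps_n.
\end{multline}
The $h_n$ may be unbounded in $n$. We now look for lines along which their tangential increments are bounded.

\smallskip
\emph{Step 3: A convex function.} Fix $n$. The function $\Phi=\max_{x\in K}(-A^n_x)$ is finite and convex. It satisfies $\Phi\le\psi_n+\|f\|_\infty$, and $\Phi(y+k)\le\Phi(y)$ for $k\in\Lambda$. For $x\in K$, the convex function $D_x=A^n_x+\Phi$ thus satisfies
\[
 0\le D_x\le G_n(x,\cdot)+2\|f\|_\infty .
\]
By \eqref{eq:tilt} and Jensen's inequality, $D_x(m(x)\pm v(x))\le2+4\|f\|_\infty$. Translating the argument by $x-m(x)\in\Lambda$ increases $D_x$ by at most $h_n(x)\cdot(x-m(x))\le1$. So $D_x\le3+4\|f\|_\infty$ on $[x-v(x),x+v(x)]$.

Write points of $\R^d$ as $(t,w)\in\R\times\R^{d-1}$. We have shown that there is a constant $C$ such that each $x=(t,w)\in K$ admits $z_0,z_1\in\R^{d-1}$ with
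\begin{equation}\label{eq:ends}
 w=(1-t)z_0+tz_1,\qquad D_x(i,z_i)+|z_i|^2\le C,\quad i=0,1.
\end{equation}

\smallskip
\emph{Step 4: A family of lines.} Let $u_i(w)=\Phi(i,w)+|w|^2$ for $i=0,1$. The convex conjugates $u_i^*$ are superlinear and have Lipschitz gradients. Hence, for $t\in[0,1]$,
\[
 w_t(p)=(1-t)\nabla u_0^*(p)+t\nabla u_1^*(p)
\]
is a Lipschitz map from $\R^{d-1}$ onto itself. Set $\ell_p(t)=(t,w_t(p))$ and $T_p=\{t:\ell_p(t)\in K\}$.

Let $t\in T_p$ and $x=\ell_p(t)$. Since $p\in\partial u_i(w_i(p))$, the pair $(w_0(p),w_1(p))$ minimizes $(1-t)u_0(z_0)+tu_1(z_1)$ subject to $(1-t)z_0+tz_1=w_t(p)$. We add $A^n_x(x)$ to this objective, compare with \eqref{eq:ends} and use $1/4\le t\le3/4$. This gives
\begin{equation}\label{eq:ends2}
 D_x(\ell_p(i))+|w_i(p)|^2\le4C,\qquad i=0,1.
\end{equation}
If $x'$ is a second point of $K$ on $\ell_p$, the affine function $A^n_x-A^n_{x'}=D_x-D_{x'}$ is thus bounded by $4C$ at $\ell_p(0)$ and $\ell_p(1)$. It follows that
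\begin{equation}\label{eq:slope}
 |(h_n(x)-h_n(x'))\cdot(\ell_p(1)-\ell_p(0))|\le8C.
\end{equation}

We claim that $|T_p|\ge\delta$ for some $p$, where $\delta>0$ does not depend on $n$. For $d=1$ there is only one line and this is trivial. For $d\geq2$, let $J_t=\det Dw_t$. The Hessians of $u_0^*,u_1^*$ are positive semidefinite, so $0\le Dw_t\le2Dw_{1/2}$ and $J_t\le2^{d-1}J_{1/2}$ a.e. Surjectivity and the area formula yield
\[
 |K|\le\int_0^1\!\!\int\1_K(\ell_p(t))J_t(p)\,dp\,dt\le2^{d-1}\int|T_p|\,J_{1/2}(p)\,dp.
\]
By \eqref{eq:ends2}, $T_p\neq\emptyset$ implies that $w_{1/2}(p)$ lies in the ball $B=\{|w|^2\le4C\}$. The map $w_{1/2}$ is the gradient of a convex function, whose conjugate is differentiable a.e. So almost every point has just one preimage. A second use of the area formula gives $|K|\le2^{d-1}|B|\sup_p|T_p|$, which is the claim.

\smallskip
\emph{Step 5: Passage to the limit.} For each $n$, let $\ell_n$ be a line from Step~4 whose set $T_n$ has measure at least $\delta$. Pick $t_n\in T_n$ and let
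\[
 \eta_n(t)=[h_n(\ell_n(t))-h_n(\ell_n(t_n))]\cdot(\ell_n(1)-\ell_n(0)),\qquad t\in T_n.
\]
By \eqref{eq:slope}, the graph of $\eta_n$ is a compact subset of $[0,1]\times[-8C,8C]$. Along a subsequence, these graphs converge in the Hausdorff metric to a compact set $Z$. By \eqref{eq:ends2}, we may also assume that $\ell_n$ converges to an affine map $\ell$, whose first coordinate is $t$.

Let $T$ be the projection of $Z$ to $[0,1]$. Then $\ell(T)\subseteq K$. Every neighborhood of $T$ contains $T_n$ for large $n$, so $|T|\ge\delta$. For $t\in T$, choose $\eta(t)$ with $(t,\eta(t))\in Z$. We approximate $(s,\eta(s))$ and $(t,\eta(t))$ by points of the graphs and pass to the limit in \eqref{eq:approx}, using the continuity of $\kappa^1,\kappa^2$ on $K$. This gives \eqref{eq:line}.
\end{proof}

\section{Oscillating Rewards}\label{se:osc}

Let $\|\cdot\|_{C^2}$ be the largest supremum norm of the partial derivatives of order at most two. Let $(q_k)$ enumerate the functions $(1+|\xi|)^{-2}\cos(\xi\cdot y)$ and $(1+|\xi|)^{-2}\sin(\xi\cdot y)$ with $\xi\in\mathbb Q^d$. They separate probability measures, and $\|q_k\|_{C^2}\le1$.

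\begin{definition}\label{de:osc}
A bounded continuous $f:\R^{2d}\to\R$ is \emph{oscillating} if for all $j\in\{1,\dots,d\}$, $k\ge1$ and $\eps>0$, there are $\lambda\in(0,\eps)$, $a>0$ and $g\in C^2(\R^{2d})$ such that
\begin{equation}\label{eq:osc}
 \big\|f-g-a\cos(x_j/\lambda)q_k(y)\big\|_\infty+\lambda^2(1+\|g\|_{C^2})<\eps a.
\end{equation}
\end{definition}

For an example, let $(j_n,k_n)$ run through every pair $(j,k)$ infinitely often and set
\begin{equation}\label{eq:explicit}
 f_*(x,y)=\sum_{n\ge1}n!\,4^{-n^2}\cos\big(2^{n^2}x_{j_n}\big)\,q_{k_n}(y).
\end{equation}

\begin{lemma}\label{le:generic}
The function $g+cf_*$ is oscillating for all $g\in C_b^\infty$ and $c>0$. For each $\alpha\in[0,1)$, these functions lie in $B^{1,\alpha}$, and the oscillating elements of $B^{1,\alpha}$ form a dense $G_\delta$ set.
\end{lemma}

\begin{proof}
Let $\lambda_n=2^{-n^2}$ and $a_n=n!\,\lambda_n^2$. The $n$-th term of \eqref{eq:explicit} has $C^{1,\alpha}$-norm $O(n!\,\lambda_n^{1-\alpha})$, which is summable. The earlier terms have total $C^2$-norm at most $\sum_{m<n}m!=o(a_n/\lambda_n^2)$. The later terms have total supremum norm $o(a_n)$. Thus $g+cf_*$ satisfies \eqref{eq:osc} with $\lambda=\lambda_n$ and $a=ca_n$, for any large $n$ with $(j_n,k_n)=(j,k)$. Letting $c\to0$ gives density. Finally, for fixed $j,k,\eps$ the condition in Definition~\ref{de:osc} is open in $f$, and rational $\eps$ suffice.
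\end{proof}

\begin{proposition}\label{pr:nosplit}
Let $f$ be oscillating, let $\mu$ be absolutely continuous and let $\mu\otimes\kappa$ solve \eqref{eq:problem}. Then every splitting of $\kappa$ satisfies $\kappa^1=\kappa^2$ $\mu$-a.e.
\end{proposition}

\begin{proof}
Suppose not. After relabeling, there are $q=q_k$, $\theta>0$ and a set $E$ with $\mu(E)>0$ on which $\kappa^2(x)(q)-\kappa^1(x)(q)\ge\theta$. Let $\ell,T,\eta$ be as in Proposition~\ref{pr:line}. Set $e=\ell(1)-\ell(0)$ and fix $j$ with $e_j\neq0$. Let $\omega$ be a bounded, increasing modulus of continuity for both functions $t\mapsto\kappa^i_t(q)$ on $T$.

Given $\eps>0$, take $\lambda,a,g$ as in \eqref{eq:osc} and set
\[
 N=1+\|g\|_{C^2},\qquad\Delta=\pi\lambda/|e_j|,\qquad c_t=\cos(\ell_j(t)/\lambda).
\]
Then $c_{t+\Delta}=-c_t$. Below, $C$ denotes constants independent of $\eps$. For $t\in T$, let $\rho_t=\kappa^1_t$ if $c_t>0$ and $\rho_t=\kappa^2_t$ otherwise. Define
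\[
 \zeta(t)=\eta(t)-\int e\cdot\nabla_xg(\ell(t),y)\,\rho_t(dy),
\]
so that $|\zeta|\le CN$. We apply \eqref{eq:line} to $\rho_t$ and $\rho_s$. In the integral against $\rho_t$ we expand $g$ around $\ell(t)$, and in the integral against $\rho_s$ around $\ell(s)$. For $s<t$ in $T$, this gives
\begin{equation}\label{eq:zeta}
 \zeta(t)-\zeta(s)\le\frac{a}{t-s}\Big[(c_t-c_s)(\rho_t(q)-\rho_s(q))+4\eps\Big]+CN(t-s).
\end{equation}

If $\rho_t$ and $\rho_s$ come from the same kernel, the product in the bracket is at most $2\omega(t-s)$. Otherwise, by our choice of $\rho$, it is at most $2\omega(t-s)-\theta|c_t-c_s|$. In particular, it is at most $2\omega(\Delta)-\theta$ if $t=s+\Delta$ and $s$ belongs to
\[
 T'=\{s\in T:\ s+\Delta\in T,\ |c_s|\ge1/2\}.
\]
As $\lambda\to0$, we have $|T\setminus(T-\Delta)|\to0$, and the periodic function $\1_{|c_s|\ge1/2}$ converges weak-$*$ to its mean $2/3$. So $|T'|\ge|T|/2$ for small $\eps$. By averaging over $\tau$, some progression $\tau+\Delta\mathbb Z$ contains at least $|T|/(2\Delta)$ points of $T'$.

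We sum \eqref{eq:zeta} over consecutive points of $T\cap(\tau+\Delta\mathbb Z)$. There are at most $1/\Delta$ terms, and each has $t-s\ge\Delta$. Hence
\[
 -CN\le\frac a{\Delta^2}\Big[2\Delta\sup_{u\ge\Delta}\frac{\omega(u)}u+4\eps-\frac{\theta|T|}2\Big].
\]
By \eqref{eq:osc}, $N\Delta^2/a\le C\eps$. Moreover, $\Delta\sup_{u\ge\Delta}\omega(u)/u\le\omega(\sqrt\Delta)+\sqrt\Delta\sup\omega$. Letting $\eps\to0$ gives $\theta|T|\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:generic}]
By Lemma~\ref{le:generic}, it suffices to treat an oscillating $f$. The kernels of two optimizers form a splitting of the kernel of their average, which is again optimal. So Proposition~\ref{pr:nosplit} gives uniqueness.

Suppose that $\supp\kappa(x)$ is affinely dependent. Then there are finitely many disjoint rational balls $B_i$ of positive $\kappa(x)$-measure such that the vectors $\int_{B_i}(1,y)\,\kappa(x,dy)\in\R^{d+1}$ are linearly dependent. Indeed, if the support is finite we isolate its points, and otherwise any $d+2$ such balls will do.

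If this happens on a set of positive $\mu$-measure, then one family of balls works on such a set. There we choose Borel coefficients $b_i(x)$ of a linear relation, with $\max_i|b_i(x)|=1$, and elsewhere we set $b_i=0$. The kernels $(1\pm\sum_ib_i(x)\1_{B_i})\kappa(x)$ have the same mass and barycenter as $\kappa(x)$. They form a splitting that contradicts Proposition~\ref{pr:nosplit}.
\end{proof}

\section{Optimal Martingales in the Plane}\label{se:plane}

In this section $d=2$, the measure $\mu$ is absolutely continuous, $f$ is continuous, and $P=\mu\otimes\kappa$ maximizes $f$ over $\cM(\mu,\nu)$ with a finite value. We assume that $f$ is $C^2$ on an open set $\Omega$ with $P(\Omega)=1$. For $\Gamma\subseteq\R^2\times\R^2$, let $\Gamma^1$ be its first projection and $\Gamma_x$ its section at $x$. An \emph{affine relation} on a set is a finitely supported signed measure on it that annihilates all affine functions.

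The following is the decomposition theorem of Ghoussoub, Kim and Lim, stated in \cite[Section~2]{GKL} in terms of convex pavings and contact layers.

\begin{proposition}[\cite{GKL}]\label{pr:GKL}
There are a Borel set $\Gamma$ with $P(\Gamma)=1$, a family of pairwise disjoint, relatively open convex sets (\emph{cells}) covering $\Gamma^1$, and affine functions $L_x$, $x\in\Gamma^1$, such that the following hold with $F_x=f(x,\cdot)+L_x$.
\begin{enumerate}
\item If $x\in\Gamma^1$ lies in the cell $I$, then $x\in\ri\conv\Gamma_x\subseteq I$.
\item If $x,x'\in\Gamma^1$ lie in the same cell, then $F_{x'}\le F_x$ on $\Gamma_x$.
\end{enumerate}
\end{proposition}

Their theorem applies to every Borel subset $\Gamma$ of the finitely optimal set of \cite{BJ,BG} that satisfies $x\in\ri\conv\Gamma_x$ on $\Gamma^1$. We may therefore assume that $\Gamma\subseteq\Omega$, that $\Gamma^1$ is Borel, and that for all $x\in\Gamma^1$ the measure $\kappa(x)$ has barycenter $x$, is concentrated on $\Gamma_x$, and has $\Gamma_x\subseteq\supp\kappa(x)$. There are countably many two-dimensional cells, and we denote their union by $U$.

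\begin{lemma}\label{le:first}
Let $I$ be a cell of dimension $k\in\{1,2\}$. For all $x\in I\cap\Gamma^1$ outside a $k$-dimensional nullset, and all vectors $e$ parallel to $I$, the function $e\cdot\nabla_xf(x,\cdot)$ agrees on $\Gamma_x$ with an affine function.
\end{lemma}

\begin{proof}
We work in the affine hull of $I$ and take gradients there. Suppose the assertion fails at $x$. Then some affine relation $\sigma$ on $\Gamma_x$ has $\int\nabla_xf(x,y)\,\sigma(dy)\ne0$. Since $x\in\ri\conv\Gamma_x$, there is a finitely supported probability $\rho_x$ on $\Gamma_x$ with barycenter $x$ that charges all atoms of $\sigma$. For small $\eps>0$, the measures $\rho_x^\pm=\rho_x\pm\eps\sigma$ are probabilities with barycenter $x$, and the two vectors
\[
 V^\pm(x)=\nabla L_x+\int\nabla_xf(x,y)\,\rho^\pm_x(dy)
\]
are different.

Choose a rational ball $B\ni x$ and an integer $n$ such that $B\times\supp\rho_x\subseteq\Omega$ and $|D^2_xf|\le n$ on this set. If $x,x'$ have the same $B$ and $n$, then Proposition~\ref{pr:GKL}(2) and Taylor's formula give, for all signs $i,j$,
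\[
 0\le\int(F_x-F_{x'})\,d(\rho^i_x-\rho^j_{x'})\le(V^i(x)-V^j(x'))\cdot(x-x')+n|x-x'|^2.
\]
There are countably many pairs $(B,n)$, so Lemma~\ref{le:monotone} completes the proof.
\end{proof}

The one-dimensional cells are handled by a classical property of disjoint segments in the plane; cf.\ \cite[Appendix~C]{GKL}.

\begin{lemma}\label{le:segments}
Suppose that in each one-dimensional cell, the set of $x$ with $\#\Gamma_x\ge3$ has length zero. Then $\#\Gamma_x\le2$ for $\mu$-a.e.\ $x\notin U$.
\end{lemma}

\begin{proof}
The set $E=\{x\in\Gamma^1\setminus U:\#\supp\kappa(x)\ge3\}$ is Borel and covered by one-dimensional cells. Fix rationals $a<b$ and consider the cells that meet both lines $\{x_1=a\}$ and $\{x_1=b\}$. By countability and symmetry in the coordinates, it suffices to show that their parts over $[a,b]$ contain only a nullset of $E$.

These parts are graphs of affine functions $\gamma(\cdot,w)$, which we index by their values $w\in W$ at $(a+b)/2$. As the graphs do not cross, $\gamma(a,\cdot)$ and $\gamma(b,\cdot)$ are $2$-Lipschitz on $W$. Extend both to Lipschitz functions on $\R$ and interpolate affinely in $t\in[a,b]$. Then $\Theta(t,w)=(t,\gamma(t,w))$ is locally Lipschitz. The set $W_0$ of those $w$ for which $\{t:\Theta(t,w)\in E\}$ is null is Borel and contains $W$. By Fubini's theorem, $\Theta^{-1}(E)\cap([a,b]\times W_0)$ is null, and so is its image under $\Theta$.
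\end{proof}

\section{The Orthocentric Coupling}\label{se:ortho}

We prove Theorem~\ref{th:ortho}. Let $f$ be the reward \eqref{eq:ortho} and let $P^i=\mu\otimes\kappa^i$, $i=1,2$, be maximizers. We apply Section~\ref{se:plane} to $P=(P^1+P^2)/2$.

Let $I$ be a one-dimensional cell with unit direction $e$. On the line through $I$, the function $e\cdot\nabla_xf(x,\cdot)$ is a quadratic polynomial with leading coefficient $\partial_e\langle S(x)e,e\rangle$. Now $\langle S(x)e,e\rangle$ is the sum of $\sqrt{1+|x|^2}$ and a linear function, hence strictly convex. So the coefficient vanishes for at most one $x\in I$. By Lemmas~\ref{le:first} and~\ref{le:segments}, $\#\Gamma_x\le2$ for $\mu$-a.e.\ $x\notin U$. The next lemma covers $\mu$-a.e.\ $x\in U$.

\begin{lemma}\label{le:ortho}
Let $x\in U\cap\Gamma^1$ be such that $\nabla_xf(x,\cdot)$ is affine on $\Gamma_x$, and let $\Gamma_x$ be affinely dependent. Then $\Gamma_x$ consists of the vertices of a triangle and its $S(x)$-orthocenter $y_0$, which is interior. Moreover, $y_0\notin\Gamma_{x'}$ for all $x'\ne x$.
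\end{lemma}

\begin{proof}
Let $\sigma$ be an affine relation on $\Gamma_x$ and $Q=\int yy^{\top}\sigma(dy)$. The equation $\int\nabla_xf(x,y)\,\sigma(dy)=0$ reads
\[
 \frac{\tr Q}{\sqrt{1+|x|^2}}\,x+(Q_{11}-Q_{22},\,2Q_{12})=0.
\]
This means that
\begin{equation}\label{eq:Q}
 Q=\gamma S(x)^{-1}\quad\text{for some }\gamma\in\R.
\end{equation}
So $Q$ is definite or zero. Three collinear points carry a relation for which $Q$ has rank one. The vertices of a convex quadrilateral carry a relation with $Q=uu^\top-vv^\top$, where $u,v\neq0$ point along the diagonals, and this matrix is indefinite. Hence neither configuration occurs in $\Gamma_x$. Any five points in general position contain the vertices of a convex quadrilateral. Thus $\Gamma_x=\{y_0,y_1,y_2,y_3\}$, where $y_1,y_2,y_3$ form a triangle and $y_0=\sum_{j=1}^3\lambda_jy_j$ with $\lambda_j>0$ and $\sum_j\lambda_j=1$.

Take $\sigma=\sum_j\lambda_j\delta_{y_j}-\delta_{y_0}$ and $z_j=y_j-y_0$. Then $Q=\sum_j\lambda_jz_jz_j^\top$, so $\gamma>0$. Applying \eqref{eq:Q} to $S(x)z_1$ gives $\sum_j\lambda_j\langle S(x)z_1,z_j\rangle z_j=\gamma z_1$. Every linear relation among the $z_j$ is a multiple of $\sum_j\lambda_jz_j=0$. Hence $\langle S(x)z_1,z_2-z_3\rangle=0$. By symmetry, $y_0$ is the orthocenter.

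Let $y_0\in\Gamma_{x'}$. By Proposition~\ref{pr:GKL}(1), $y_0$ lies in the open cell of $x$ and in the closure of the cell of $x'$, so the two cells coincide. Then $F_{x'}-F_x$ is nonpositive on $\Gamma_x$ and zero at $y_0$. Consequently,
\[
 0\ge\int(F_{x'}-F_x)\,d\sigma=\gamma\big[\tr\big(S(x')S(x)^{-1}\big)-2\big].
\]
The matrix $S(x')S(x)^{-1}$ is similar to a positive definite matrix of determinant one. Its trace exceeds $2$ unless it is the identity. Therefore $x'=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ortho}]
It remains to show $P^1=P^2$. Let $B$ be the set of those $y$ which lie in $\Gamma_x$ for at most one $x$. Its complement is analytic, so $B$ is universally measurable. The restriction of $P^1-P^2$ to $\R^2\times B$ has zero second marginal and is concentrated on $\Gamma\cap(\R^2\times B)$, where $Y$ is injective. It vanishes by Lemma~\ref{le:half}.

By Lemma~\ref{le:ortho}, for $\mu$-a.e.\ $x$ the signed measure $\kappa^1(x)-\kappa^2(x)$ is thus concentrated on an affinely independent set. As it annihilates affine functions, it is zero.
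\end{proof}

\section{The Distance Cost}\label{se:distance}

We prove Theorem~\ref{th:distance}. Every minimizer leaves the common mass $\mu\wedge\nu$ in place \cite[Section~2]{LimR}. After subtracting it and normalizing, we may assume that $\mu\perp\nu$, so that no coupling charges the diagonal. Let $P^i=\mu\otimes\kappa^i$, $i=1,2$, be minimizers. We apply Section~\ref{se:plane} to their average, with $f=-|x-y|$ and $\Omega=\{x\ne y\}$. The function $H_x:=-F_x$ is the sum of $|\cdot-x|$ and an affine function, and
\begin{equation}\label{eq:H}
 H_x\le H_{x'}\ \text{ on }\Gamma_x\qquad\text{if $x,x'\in\Gamma^1$ lie in the same cell.}
\end{equation}

In a one-dimensional cell with unit direction $e$, the function $e\cdot\nabla_xf(x,\cdot)$ takes exactly the two values $\pm1$ on $\Gamma_x$. If it is affine there, then $\#\Gamma_x=2$. Lemmas~\ref{le:first} and~\ref{le:segments} show that $\#\Gamma_x\le2$ for $\mu$-a.e.\ $x\notin U$.

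\begin{lemma}\label{le:tangent}
There is a $\nu$-nullset $N$ with the following property. If $x\in U$ and $y\in(\Gamma_x\cap\Gamma_{x'})\setminus N$, then $x,x'$ lie in the same cell and $\nabla H_x(y)=\nabla H_{x'}(y)$.
\end{lemma}

\begin{proof}
Let $I$ be a two-dimensional cell. Let $(x,y),(x',y')\in\Gamma$ with $x,x'\in I$ and $|y-x|,|y'-x'|\ge1/n$. Set $p=\nabla H_x(y)$ and $p'=\nabla H_{x'}(y')$. By \eqref{eq:H} and the inequality $|z+w|\le|z|+z\cdot w/|z|+|w|^2/(2|z|)$,
\[
 H_x(y)\le H_{x'}(y)\le H_{x'}(y')+p'\cdot(y-y')+n|y-y'|^2/2.
\]
Adding the symmetric inequality gives $(p-p')\cdot(y-y')\le n|y-y'|^2$. By Lemma~\ref{le:monotone}, $p$ is determined by $y$ outside countably many Lipschitz curves.

Let $N$ be the union of these curves and of the boundaries $\partial I$, over all $n$ and $I$. Then $\nu(N)=0$. If $x\in I$ and $y\in\Gamma_x\setminus N$, then $y\in I$. So $y\in\Gamma_{x'}$ forces $x'\in I$, by Proposition~\ref{pr:GKL}(1).
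\end{proof}

\begin{definition}
A point $y\in\Gamma_x$ is \emph{contested} at $x$ if there is an affine function $L$ with $L(x)<0$ such that, for all $z\in\Gamma_x$,
\[
 L(z)\ge0\ \text{ if }|z-x|\ge|y-x|,\qquad L(z)\le0\ \text{ if }|z-x|\le|y-x|.
\]
\end{definition}

The next two lemmas show that only contested points can have a farther origin, and that such points are rare.

\begin{lemma}\label{le:contested}
Let $x\in U$, let $\Gamma_x$ not be contained in a line, and let $y\in\Gamma_x\setminus N$. If $y\in\Gamma_{x'}$ for some $x'\ne x$ with $|x'-y|\ge|x-y|$, then $y$ is contested at $x$.
\end{lemma}

\begin{proof}
For $u\ne y$, let $R_u(z)$ be $|z-u|$ minus its first-order Taylor polynomial at $z=y$. With $r_u=|y-u|$, we have
\begin{equation}\label{eq:R}
 R_u(z)=|z-u|-\frac{y-u}{r_u}\cdot(z-u)=\frac{|z-y|^2-(|z-u|-r_u)^2}{2r_u}.
\end{equation}
By \eqref{eq:H} and Lemma~\ref{le:tangent}, $H_x$ and $H_{x'}$ have the same value and gradient at $y$. Hence $R_x\le R_{x'}$ on $\Gamma_x$.

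Let $r=|x-y|$ and let $x''$ be the point of the segment $[y,x']$ at distance $r$ from $y$. The first formula in \eqref{eq:R} gives
\[
 R_{x''}(z)-R_{x'}(z)=|z-x''|+|x''-x'|-|z-x'|\ge0.
\]
If $x''=x$, equality would hold on $\Gamma_x$, and $\Gamma_x$ would lie on the line through $x$ and $x'$. So $x''\neq x$, and $R_x\le R_{x''}$ on $\Gamma_x$. By the second formula in \eqref{eq:R}, this says that
\[
 \big||z-x''|-r\big|\le\big||z-x|-r\big|,\qquad z\in\Gamma_x.
\]
Thus $|z-x''|\le|z-x|$ if $|z-x|\ge r$, and $|z-x''|\ge|z-x|$ if $|z-x|\le r$. The affine function $L(z)=|z-x|^2-|z-x''|^2$ has the required properties.
\end{proof}

\begin{lemma}\label{le:farthest}
Let $\Gamma_x$ be affinely dependent and let $z\mapsto(z-x)/|z-x|$ be affine on $\Gamma_x$. Then $\Gamma_x$ is not contained in a line. If $y$ is contested at $x$, then $|y-x|>|z-x|$ for all $z\in\Gamma_x\setminus\{y\}$.
\end{lemma}

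\begin{proof}
We take $x=0$ and write $z/|z|=Az+b$ on $\Gamma_0$. Since $0\in\conv\Gamma_0$, the vector $b$ is an average of unit vectors that are not all equal, so $|b|<1$. Two points of $\Gamma_0$ with the same unit direction $e$ would give $Ae=0$ and $b=e$. So the directions are distinct. By strict convexity of the disc, no point of $\Gamma_0$ is then a convex combination of others. Thus no three points are collinear, $\#\Gamma_0\ge4$, and $0$ is interior to $\conv\Gamma_0$.

Let $y$ be contested, with function $L$, and let $z\in\Gamma_0\setminus\{y\}$. By Carath\'eodory's theorem for cones, $-y$ is a nonnegative combination of at most two points of $\Gamma_0$. Hence there are four distinct points $z_1,\dots,z_4\in\Gamma_0$, including $y$ and $z$, such that $\sum_jm_jz_j=0$ for a probability vector $m$. They are the vertices of a convex quadrilateral. So they carry an affine relation $(a_j)$ with two positive and two negative entries. With $r_j=|z_j|$,
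\[
 \sum_ja_j=0,\qquad\sum_ja_jz_j=0,\qquad\sum_j\frac{a_j}{r_j}z_j=0.
\]

If all $r_j$ were equal, $L$ would vanish at the four points and hence everywhere, contrary to $L(0)<0$. So $(a_j)$ and $(a_j/r_j)$ are independent. They span the two-dimensional space of linear relations among the $z_j$, and therefore
\[
 0\le m_j=a_j(\alpha+\beta/r_j)
\]
for some $\alpha,\beta$. Here $\beta\neq0$ because $\sum_jm_j=1$. Changing the sign of $a$ if needed, we have $\beta>0$. Then $a_j>0>a_k$ implies $r_j\le r_k$. We can thus label the points so that
\[
 a_1,a_2>0>a_3,a_4,\qquad r_1\le r_2\le r_3\le r_4.
\]

If $|y|=r_1$, then $L(z_j)\ge0$ for all $j$, which contradicts $L(0)<0$. If $|y|\in\{r_2,r_3\}$, then $a_jL(z_j)\le0$ for all $j$. These numbers sum to zero, so $L$ vanishes at all four points, again a contradiction. Hence $|y|>r_3$. This means $y=z_4$ and $|z|\le r_3<|y|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:distance}]
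Let
\[
 G=\{(x,y)\in\Gamma:\ |x'-y|<|x-y|\text{ for all }x'\ne x\text{ with }(x',y)\in\Gamma\}.
\]
This set has an analytic complement, and $Y$ is injective on it. Let $\sigma_x=\kappa^1(x)-\kappa^2(x)$. For $\mu$-a.e.\ $x$, this measure is concentrated on $\Gamma_x\setminus N$ and annihilates affine functions.

Consider such an $x$ with $\sigma_x\ne0$. Then $\Gamma_x$ is affinely dependent. Outside a $\mu$-nullset, it follows that $x\in U$ and, by Lemma~\ref{le:first}, that Lemma~\ref{le:farthest} applies. Together with Lemma~\ref{le:contested}, it shows that $\Gamma_x\setminus N$ has at most one point $y$ outside $G_x$, and that such a $y$ is strictly the farthest point of $\Gamma_x$ from $x$.

As $\sigma_x$ has total mass zero, $|\sigma_x|(\{y\})\le|\sigma_x|(\Gamma_x\setminus\{y\})$. In case of equality, $\sigma_x$ would have constant sign on $\Gamma_x\setminus\{y\}$. Then $y$ would be a barycenter of points strictly closer to $x$, which is impossible. Therefore $|\sigma_x|(G_x)>|\sigma_x|(G_x^c)$ for $\mu$-a.e.\ $x$ with $\sigma_x\ne0$.

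If $\Sigma=P^1-P^2$ were nonzero, integration would give $|\Sigma|(G)>|\Sigma|(G^c)$. This contradicts Lemma~\ref{le:half}.
\end{proof}

\section{Counterexamples}\label{se:counter}

\subsection{Twice Differentiable Rewards}

Let $B^2$ be the closure of $C_b^\infty(\R^{2d})$ in the $C^2$-norm. The construction of the marginals in the following proof is due to De March \cite{DM}.

\begin{proposition}\label{pr:C2}
For $f$ in an open and dense subset of $B^2$, there are an absolutely continuous $\mu$, a measure $\nu$ and an optimal $P\in\cM(\mu,\nu)$ whose kernels all have $d+2$ atoms.
\end{proposition}

\begin{proof}
Consider those $f$ for which, for some affine map $A$, the map $\nabla_xf(0,\cdot)-A$ has $d+2$ nondegenerate zeros whose convex hull has $0$ in its interior. This set is open.

To see that it is dense, let $f\in C_b^\infty$ and let $A$ be the first-order Taylor polynomial of $\nabla_xf(0,\cdot)$ at $0$. Fix a smooth map $\gamma$ with $d+2$ such zeros in the unit ball, and a compactly supported smooth $\chi$ equal to one on $\{|x|,|y|\le1\}$. The function
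\[
 \chi(x/\eps,y/\eps)\;x\cdot\big[A(y)-\nabla_xf(0,y)+\eps^2\gamma(y/\eps)\big]
\]
has $C^2$-norm $O(\eps)$, and adding it to $f$ produces the required zeros.

Now let $f$ be in our set. For large $M$, the function $\tilde f=f-x\cdot A(y)-M|x|^2$ is concave in $x$. For $x$ in a small ball around $0$, the implicit function theorem gives $d+2$ continuous solutions $y=T_i(x)$ of $\nabla_x\tilde f(x,y)=0$, with $x$ interior to their convex hull. Let $\mu$ be uniform on this ball, let $\kappa(x)$ be a martingale kernel with positive weights on the $T_i(x)$, and let $\nu$ be the second marginal of $P=\mu\otimes\kappa$. Then $\tilde f(X,Y)=\max_x\tilde f(x,Y)$ $P$-a.s., so $P$ is optimal for $\tilde f$. On $\cM(\mu,\nu)$, the integrals of $f$ and $\tilde f$ differ by a constant.
\end{proof}

\begin{remark}
For the reward \eqref{eq:ortho}, $\nabla_xf(0,y)=y^2$ in complex notation. The equation $y^2=\bar y$ has four nondegenerate solutions, namely $0$ and the cube roots of unity. The same construction, on compact sets, shows that four points do occur in Theorem~\ref{th:ortho}.
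\end{remark}

\subsection{Functions of the Distance in Dimension Five}

In the following example, a two-dimensional family of origins sends mass to the same circle, all at the same distance. These origins can exchange mass on the circle at no cost.

\begin{proof}[Proof of Theorem~\ref{th:five}]
It suffices to treat $d=5$. For larger $d$, take the product of both marginals with the uniform law on $[0,1]^{d-5}$; every martingale coupling keeps the added coordinates fixed.

If $\phi'(t)/t$ is constant, all martingale couplings have the same cost, and any example below will do. Otherwise, after a dilation, there is $s>0$ with $\phi'(s)/s>\phi'(1)$. The function $D(t)=\phi(t)-\phi(1)-\phi'(1)(t^2-1)/2$ then satisfies $D(1)=D'(1)=0$ and $D'(s)>0$. Fix $k\in(0,1)$ with
\begin{equation}\label{eq:k}
 \frac{D'(s)}{1+s}+kD''(s)>0.
\end{equation}
Let $\eps\in(0,1/4)$ be small, with $D''(s)\ne D'(s)/(\eps+s)$, and set
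\[
 M=\frac{kD'(s)}{2(\eps+s)}.
\]

Write $y=(u,w)\in\R^2\times\R^3$. For $\eta=(\eta',\eta_3)\in\R^2\times\R$ and a unit vector $n=(\xi,\sqrt{1-|\xi|^2})\in\R^3$, let
\[
 \delta(\eta)=\eps-(1+k)\eta_3,\qquad x(\eta,n)=\big(\eps\eta',\ \eta+\delta(\eta)n\big).
\]
At $\eta=0$, $\xi=0$, we get $x_0=(0,\eps e_3)$ and $dx=(\eps\,d\eta',\,d\eta'+\eps\,d\xi,\,-k\,d\eta_3)$. So $(\eta,\xi)$ are coordinates on a closed ball $V$ around $x_0$. We shrink $V$ as needed; in particular, $|\eta|\le\eps/2$ on $V$. All points of the circle
\[
 C_\eta=\{(\eps\eta'+\rho(\eta)\omega,\ \eta):\ |\omega|=1\},\qquad\rho(\eta)=\sqrt{1-\delta(\eta)^2},
\]
have distance one from $x(\eta,n)$, for every $n$. Define
\[
 c(x,y)=D(|y-x|)+M|w-\eta(x)|^2,\qquad x\in V.
\]
For martingale couplings with given marginals, the integrals of $c$ and $\phi(|x-y|)$ differ by a constant. We shall send each $x\in V$ only to points $y$ for which
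\begin{equation}\label{eq:argmin}
 c(x,y)=\min_{x'\in V}c(x',y).
\end{equation}
Any martingale coupling with this property is a minimizer for its marginals.

\smallskip
\emph{Step 1: The circle.} Let $y\in C_{\bar\eta}$ with $|\bar\eta|\le\eps/2$, let $x=x(\eta,n)\in V$, and set $\bar x=x(\bar\eta,n)$. The $u$-component of $x-\bar x$ has norm at most $\eps|\eta-\bar\eta|$, and its $w$-component has norm at most $3|\eta-\bar\eta|$. The corresponding bounds for $y-\bar x$ are $1$ and $2\eps$. As $|y-\bar x|=1$, expanding the square gives
\[
 \big||y-x|-1\big|\le\big||y-x|^2-1\big|\le30\eps|\eta-\bar\eta|.
\]
Now $D(t)=O((t-1)^2)$, while $M$ stays bounded away from zero as $\eps\to0$. For small $\eps$, we get $c(x,y)\ge0$, with equality if $\eta=\bar\eta$. Thus \eqref{eq:argmin} holds for all $y\in C_{\eta(x)}$. We now fix $\eps$.

\smallskip
\emph{Step 2: One more destination.} Let $J(x)$ be the Jacobian matrix of $\eta(x)$. Since $\eta$ is constant when only $n$ varies, the $w$-component of $J^\top n$ is parallel to $n$. At $x_0$ we have $J^\top n=-(0,e_3)/k$. So we can write
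\[
 J(x)^\top n(x)=-\gamma(x)(x-m(x))
\]
with smooth $\gamma>0$ and a point $m(x)$ in the plane $\{w=\eta(x)\}$ of the circle. Here $\gamma(x_0)=1/(k\eps)$, and $m(x_0)=0$ is the center of $C_0$. Let $e=(x-m)/|x-m|$. At the point $y=x+te$ with $t>0$, we have $w-\eta=(1+t/|x-m|)\delta n$. Hence
\[
 \nabla_xc(x,y)=\big[2M\gamma\delta\,(|x-m|+t)-D'(t)\big]e.
\]
At $(x_0,s)$ the bracket vanishes, and its $t$-derivative $D'(s)/(\eps+s)-D''(s)$ is nonzero. We obtain a continuous function $t(x)$ with $t(x_0)=s$ such that $T(x)=x+t(x)e$ satisfies $\nabla_xc(x,T(x))=0$.

We have $T(x_0)=(0,(\eps+s)e_3)$. Up to terms of third order in $(\eta,\xi)$,
\[
 |T(x_0)-x|=s+k\eta_3+q,\qquad q:=\frac{\eps|\xi|^2}2+\frac{\eps^2|\eta'|^2+|\eta'+\eps\xi|^2}{2s}.
\]
The quadratic part of $c(\cdot,T(x_0))$ at its critical point $x_0$ is therefore
\[
 M|\eta|^2+\tfrac12k^2D''(s)\eta_3^2+D'(s)q,
\]
which is positive definite by \eqref{eq:k}. If $V$ is small, $c(\cdot,T(x))$ is thus convex on $V$ for every $x\in V$. So \eqref{eq:argmin} holds for $y=T(x)$.

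\smallskip
\emph{Step 3: The couplings.} Let $\mu$ be uniform on $V$. We have $x=(1-\lambda)T(x)+\lambda m(x)$ with $\lambda=\lambda(x)=t/(t+|x-m|)$. Under $\mu$, the conditional laws of $\xi$ given $\eta$ are not Dirac masses. So there is a bounded function $\chi$ on $V$, not a.e.\ zero, with $E^\mu[\lambda\chi\,|\,\eta]=0$.

For $\tau$ near zero, let $\pi^\tau_x$ be the measure on $C_{\eta(x)}$ whose density with respect to the uniform law, in the variable $\omega=(\cos\theta,\sin\theta)$, is
\[
 1+\frac{2\,\omega\cdot(m_u(x)-\eps\eta')}{\rho(\eta)}+\tau\chi(x)\cos2\theta.
\]
Here $m_u$ is the $u$-component of $m$. For small $V$ and $\tau$, this is a probability measure with barycenter $m(x)$. Hence
\[
 P^\tau=\mu(dx)\otimes\big[(1-\lambda(x))\delta_{T(x)}+\lambda(x)\pi^\tau_x\big]
\]
is a martingale coupling that satisfies \eqref{eq:argmin}. By the choice of $\chi$, its second marginal $\nu$ does not depend on $\tau$. For small $V$, the support of $\nu$ is compact and disjoint from $V$. The $P^\tau$ are distinct minimizers.
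\end{proof}

\end{document}
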